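\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
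\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Isomorphisms between Bridgeland moduli spaces on $X_{4d+2}$ and $Y_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; secondary 14J45, 14D20, 14D23}
\keywords{Kuznetsov components, Bridgeland moduli spaces, rational curves, Torelli theorems}

\begin{abstract}
Let $Y_d$ and $X_{4d+2}$, $d=3,4,5$, be Fano threefolds with equivalent Kuznetsov components. We classify up to isomorphism the Bridgeland moduli spaces of $(-r)$-classes in these components, for every $r\geq1$. Two of them are isomorphic exactly when their classes correspond under an equivalence or an anti-equivalence. This completes a theorem of Liu and Zhang on $r=1,4$. For cubic threefolds we also show that each moduli space determines the cubic, that the smooth ones have no vector fields, and that every isomorphism between smooth ones is induced by an equivalence or an anti-equivalence.
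\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

A stability condition \cite{Bri} attaches a moduli space to each numerical class of a triangulated category. Such conditions were constructed on Kuznetsov components of Fano threefolds in \cite{BLMS}. Their moduli spaces include several classical varieties, and one variety often arises from many classes. This paper determines when that happens.

We work over $\mathbb C$ and fix $d\in\{3,4,5\}$. Let $Y=Y_d$ and $X=X_{4d+2}$ be smooth Fano threefolds of Picard rank one, the first of index two and degree $d$, the second of index one and degree $4d+2$. Their Kuznetsov components are defined by
\[\mathrm{D^b}(Y)=\langle\Ku(Y),\cO_Y,\cO_Y(1)\rangle,\qquad \mathrm{D^b}(X)=\langle\mathcal A_X,\cO_X,\mathcal U^\vee\rangle,\]
where $\mathcal U^\vee$ is the Mukai bundle of rank two. For each $X$ there are a threefold $Y$ and a Fourier--Mukai equivalence $\Phi\colon\Ku(Y)\to\mathcal A_X$ \cite{Kuz,KPS}. A class $a$ in the numerical Grothendieck group $\cN$ is a \emph{$(-r)$-class} if $\chi(a,a)=-r$. We always assume $r\geq1$.

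Liu and Zhang \cite[Theorem 1.1]{LZ} proved that, for Serre-invariant stability conditions, the moduli spaces of all $(-r)$-classes in $\Ku(Y)$ and $\mathcal A_X$ are isomorphic if $r=1$, or if $r=4$ and $d\neq4$. To treat all $r$, consider the autoequivalence $\rho$ and the anti-autoequivalence $\tau$ of $\Ku(Y)$ given by
\[\rho^{-1}(E)=\mathrm L_{\cO_Y}(E(1))[-1],\qquad \tau(E)=R\cHom(E,\cO_Y(-1))[1].\]
Call a functor \emph{standard} if it is a composition of shifts, $\rho^{\pm1}$, $\tau$, and push-forwards along isomorphisms of threefolds.

\begin{theorem}[Theorem \ref{thm:class}]\label{main1}
Let $Y,X,\Phi$ be as above. Let $\sigma,\sigma'$ be Serre-invariant stability conditions on $\Ku(Y),\mathcal A_X$, and let $a,a'$ be classes in these categories with $\chi(a,a)<0$ and $\chi(a',a')<0$. The following are equivalent:
\begin{enumerate}
\item $\mathcal M^{ss}_\sigma(\Ku(Y),a)\cong\mathcal M^{ss}_{\sigma'}(\mathcal A_X,a')$.
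\item Some isomorphism $\cN(\Ku(Y))\to\cN(\mathcal A_X)$ preserving the quadratic form $\chi(x,x)$ sends $a$ to $a'$.
\item $a'=\Phi\Psi(a)$ for a standard functor $\Psi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{count}
The number of isomorphism classes of moduli spaces of $(-r)$-classes in $\Ku(Y)\cong\mathcal A_X$ is
\[\Big\lceil\frac12\sum_{k\mid r}\Big(\frac{d(d-4)}{k}\Big)\Big\rceil\quad\text{if } d=3,5,\]
where the summands are Kronecker symbols. If $d=4$, it is $\lfloor s/2\rfloor+1$ for $r=s^2$, and zero when $r$ is not a square.
\end{corollary}

So the statement of Liu and Zhang first fails at $r=49,\,4,\,121$ for $d=3,\,4,\,5$ respectively. For $d=3$ we can vary the threefold and describe the isomorphisms themselves.

\begin{theorem}\label{main2}
Let $Y,Y'$ be smooth cubic threefolds and $a,a'$ non-zero classes. Put $M=\mathcal M^{ss}_\sigma(\Ku(Y),a)$ and $M'=\mathcal M^{ss}_{\sigma'}(\Ku(Y'),a')$, with $\sigma,\sigma'$ Serre-invariant.
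\begin{enumerate}
\item \emph{(Theorems \ref{thm:class}, \ref{thm:torelli})} $M\cong M'$ if and only if a standard functor sends $a$ to $a'$. In particular $M$ determines $Y$.
\item \emph{(Theorems \ref{thm:vf}, \ref{thm:aut})} Suppose that $M$ is smooth, that is, $a$ is primitive or a $(-4)$-class. Then $H^0(M,T_M)=0$, and every isomorphism $M\to M'$ is induced by a standard functor. Moreover
\[\Aut(M)=\begin{cases}\Aut(Y)\times\mathbb Z/2&\text{if }\chi(a,a)=-3,\\ \Aut(Y)&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{theorem}

Through $\Phi$, this also describes the moduli spaces on every $X_{14}$.

The main tool is a classification of rational curves of minimal degree. Apart from small cases, a primitive class has a distinguished decomposition $a=a_1+a_2$, and these curves are exactly the pencils of extensions between stable objects of classes $a_1$ and $a_2$. The abstract moduli space therefore determines $\chi(a_2,a_1)$ and the product of two smaller moduli spaces.

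\subsection{Related work}
The implication (3)$\Rightarrow$(1) of Theorem \ref{main1} follows from the uniqueness of Serre-invariant stability conditions \cite{FP,JLLZ}, and for $d=5$ it goes back to Dr\'ezet \cite{Dre}. Our contribution is the converse. For $d=4$ the spaces parametrize vector bundles on a curve of genus two, and those of primitive class were distinguished through their Betti numbers in \cite{HN}.

Theorem \ref{main2} is an analogue of the theorem of Kouvidakis and Pantev \cite{KP} on bundles over curves of genus at least three. For $r=1,3,4$ it follows quickly from the known descriptions of the moduli spaces \cite{PY,BBF,Dru,LZ,Qin}. For larger $r$ the closest work is that of Li, Lin, Pertusi and Zhao \cite{LLPZ}, who prove non-emptiness and irreducibility and study the Abel--Jacobi map. We use their results, and their method of building stable objects as extensions.

Lines on moduli spaces of bundles over curves were described by extensions in \cite{MS}; see also \cite{MT}. Our argument for this step is a variant of the positivity lemma of Bayer and Macr\`i \cite{BM}. Lemma \ref{lem:weight} is the argument that obstructs Poincar\'e bundles in \cite{DN}.

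\subsection{Further questions}
We do not determine the automorphism groups of the singular moduli spaces. We also leave open the cases $d=1,2$, where the moduli stacks need not be smooth.

\subsection{Structure of the paper}
Section \ref{s2} collects known facts. Section \ref{s3} classifies the minimal rational curves. Theorem \ref{main1}, Corollary \ref{count} and Theorem \ref{main2}(1) are proved in Section \ref{s4}. Sections \ref{s5} and \ref{s6} treat vector fields and automorphisms.

\section{Preliminaries}\label{s2}

\subsection{The numerical Grothendieck group}

Let $u_0$ be the class of the ideal sheaf $I_L$ of a line on $Y$, and put $u_k=\rho^k(u_0)$. In the basis $v,w$ of \cite[Section 2]{LZ} we have $u_0=v$ and $u_1=w-v$. Computing Chern characters shows that $\tau$ exchanges $u_0$ and $u_1$, and that $u_{k-1}+u_{k+1}=(d-2)u_k$. Write $(n,m)=nu_0+mu_1$, and let $\NN^2$ be the set of classes with $n,m\geq0$. Then
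\begin{equation}\label{euler}
\chi\big((n,m),(n',m')\big)=-nn'-mm'-(d-2)mn'.
\end{equation}
Put $q(a)=-\chi(a,a)$ and $(n,m)\wedge(n',m')=nm'-mn'$. From \eqref{euler},
\begin{equation}\label{ident}
\chi(a,b)-\chi(b,a)=(d-2)\,a\wedge b,\qquad q(a)q(b)-\chi(a,b)\chi(b,a)=(a\wedge b)^2.
\end{equation}

\begin{lemma}\label{lem:orbit}
The isometry group $O(q)$ of $\cN(\Ku(Y))$ is generated by $-1,\rho,\tau$. Every orbit with $q>0$ contains a class $(n,m)$ with $n\geq m\geq0$.
\end{lemma}

\begin{proof}
The cones spanned by $u_k,u_{k+1}$ and their negatives cover $\{q>0\}$. Indeed, for $d=3$ they are six sectors of the plane, and for $d=4,5$ the rays of the $u_k$ tend to the two boundary rays of a component of $\{q>0\}$. So $-1,\rho,\tau$ bring each class with $q>0$ to the stated form. In particular they act transitively on $\{q=1\}$. An isometry fixing $u_0$ acts by $\pm1$ on the rank one lattice $u_0^\perp$, so it is $1$ or $\rho^{-1}\tau$.
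\end{proof}

\subsection{Serre-invariant stability conditions}

A stability condition is Serre-invariant if the Serre functor $S$ preserves its $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-orbit. On $\Ku(Y)$ these conditions form a single orbit \cite{JLLZ}, which contains those of \cite{BLMS} by \cite{PY}. Equivalences preserve Serre-invariance, and so does $\tau$, because $\tau S\cong S^{-1}\tau$. As $\Phi$ and the standard functors act on families, they induce isomorphisms of moduli stacks and spaces. We may therefore work in $\Ku(Y)$, with one such $\sigma=(\cP,Z)$.

The central charge is an isomorphism $\cN_{\mathbb R}\to\mathbb C$ that preserves the orientation given by $\wedge$. We normalize the phases so that $\phi(u_0)=0<\phi(u_1)<1$. Classes in $\NN^2$, and semistable objects of those classes, are taken with phase in $[0,\phi(u_1)]$.

If $d=4$ or $5$, then $\Ku(Y)$ is the derived category of a curve of genus two or of the $3$-Kronecker quiver, and $\sigma$ is in the orbit of slope stability. Since $q>0$ on the quadrant, all semistable objects with class in $\NN^2$ lie in one heart of homological dimension one.

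If $d=3$, we take $Z(u_k)=e^{i\pi k/3}$. We have $S^3=[5]$, and $S(u_k)=u_{k-1}$ by \eqref{euler}. So $S$ raises phases by $5/3$. By Serre duality, semistable objects $E,E'$ satisfy
\begin{equation}\label{van}
\Ext^{\geq2}(E,E')=0\ \text{ if }\phi(E)-\phi(E')<\tfrac13,\qquad
\Ext^{\geq3}(E,E')=0\ \text{ if }\phi(E)-\phi(E')<\tfrac43.
\end{equation}

Call $E$ \emph{unobstructed} if $\Ext^i(E,E)=0$ for $i\neq0,1$. Semistable objects are unobstructed. Let $\fM(a)$ be the stack of semistable objects of class $a$ and fixed phase. The next result is classical for $d=4,5$. For $d=3$ see \cite{BLMNPS}, and \cite[Theorems 1.1 and 1.4]{LLPZ} with the comments there on non-primitive classes.

\begin{theorem}
If $q(a)>0$, then $\fM(a)$ is non-empty, smooth and irreducible of dimension $q(a)$. It has a proper normal good moduli space $M(a)$ of dimension $q(a)+1$, in which stable objects are dense. If $a$ is primitive, then $M(a)$ is smooth and projective.
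\end{theorem}

For primitive $a$ there is a universal family on $M(a)$, because $\chi$ is unimodular.

We use the following standard deformation theory. Let $E',E''$ be unobstructed objects of a heart, with $\Ext^{\geq2}(E'',E')=0$. Near an extension $E'\to E\to E''$, the stack of extensions is a vector bundle stack over the stack of pairs $(E',E'')$. It is smooth of dimension
\begin{equation}\label{extdim}
q(E')+q(E'')-\chi(E'',E')=q(E)+\chi(E',E'').
\end{equation}
The image of its tangent space in $\Ext^1(E,E)$ is
\begin{equation}\label{exttan}
\ker\big(\Ext^1(E,E)\to\Ext^1(E',E'')\big).
\end{equation}
In particular, if $\Ext^1(E',E'')=0$, then these extensions fill a neighbourhood of $E$.

\begin{lemma}\label{lem:orth}
General $A\in\fM(nu_k)$ and $B\in\fM(mu_{k+1})$ satisfy $\RHom(A,B)=0$.
\end{lemma}

\begin{proof}
Using $\rho$, direct sums and semicontinuity, it suffices to give one pair with $k=0$ and $n=m=1$. Ideal sheaves of lines are stable \cite{PY}. For disjoint lines $L,L'$, the complex $\RHom(I_L,\tau I_{L'})$ is dual up to shift to $R\Gamma(I_{L\sqcup L'}(-1))=0$.
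\end{proof}

\subsection{Cubic threefolds}

Let $d=3$ and $Y\subset\PP(V)$. Let $F$ be the Fano surface of lines and $(J,\Theta)$ the intermediate Jacobian. The second Chern class defines an Abel--Jacobi map $\pi\colon M(a)\to J$. Up to translation, $\pi$ is additive on exact triangles, is $\Aut(Y)$-equivariant, and changes sign under $\rho$ and $\tau$.

\begin{theorem}\label{cubic}\leavevmode
\begin{enumerate}
\item \emph{\cite{PY,CG}} $M(u_0)=F$ is of general type, and $\pi$ embeds it in $J$. We have $H^0(F,\Omega_F)^\vee=V$, and $T_{[L]}F\subset V$ is the affine cone over $L$.
\item \emph{\cite{BBF}} $\pi$ identifies $M(1,1)$ with the blow-up of $\Theta$ at its unique singular point. The exceptional divisor is $Y$, with normal bundle $\cO_Y(-1)$.
\item \emph{\cite{Dru,LZ,Qin}} $\pi$ identifies $M(2,0)$ with the blow-up of $J$ along a translate of $\pm F$.
\item \emph{\cite[Theorem 1.4]{LLPZ}} If $a$ is primitive and $q(a)\geq7$, then $\pi$ is surjective with connected fibres, and its general fibre is Fano.
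\item \emph{\cite{Zhe}} $\Aut(J,\Theta)=\Aut(Y)\times\{\pm1\}$.
\end{enumerate}
\end{theorem}

In cases (1)--(4), $\pi$ is the Albanese map. In (2) this follows from the Lefschetz theorem for $\Theta$. A primitive class has $q=1$, $q=3$ or $q\geq7$.

\section{Rational curves on Bridgeland moduli spaces}\label{s3}

\subsection{Extensions of stable objects}

The first lemma is close to \cite[Section 2]{LLPZ}.

\begin{lemma}\label{lem:min}
Let $c$ be a primitive class of phase $\psi$. Let $A,B\in\cP((\psi-1,\psi))$ satisfy $[A]\wedge c=[B]\wedge c=1$.
\begin{enumerate}
\item $A$ is stable.
\item The cone of a non-zero map $A\to B$ lies in $\cP(\psi)$.
\item If $G$ is stable of phase $\psi$, then every non-split extension $A\to E\to G$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
On the heart $\cP((\psi-1,\psi])$, the additive function $\delta(E)=[E]\wedge c$ takes non-negative integer values. It vanishes exactly on $\cP(\psi)$. Each stable factor of $A$ has $\delta\geq1$, which gives (1).

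Every non-zero subobject of $A$ or $B$ has $\delta=1$. So in (2) the image has $\delta=1$, the kernel is zero, and the cokernel has $\delta=0$. In (3), a stable subobject of $E$ of phase $\psi$ would map isomorphically to $G$. Hence $E\in\cP((\psi-1,\psi))$, and (1) applies.
\end{proof}

Call $(b,c)$ a \emph{Farey pair} if $b\wedge c=1$, with phases chosen so that $0<\phi(c)-\phi(b)<1$. Let $E_1,E_2$ be stable of classes $b,c$. By (2), applied to $b+c$, every non-split extension $E_1\to E\to E_2$ is stable. By (2), applied to $c-b$, the cone of every non-zero map $E_1\to E_2$ is stable.

A primitive class $a=(n,m)$ with $n,m\geq1$ is the sum of a unique Farey pair $(a_1,a_2)$ in $\NN^2$, its \emph{parents}. Unless $a=(1,1)$, one of $a_2-a_1$ and $a_1-a_2$ lies in $\NN^2$. The two cases are exchanged by $\tau$.

\begin{lemma}\label{lem:hom}
Let $(a_1,a_2)$ be a Farey pair in $\NN^2$. General $E_i\in M(a_i)$ satisfy $\Hom(E_1,E_2)=0$.
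\end{lemma}

\begin{proof}
It suffices to find one pair. For $(u_0,u_1)$ use Lemma \ref{lem:orth}. Otherwise we may assume $a_2=a_1+c$ with $c\in\NN^2$. By induction there are $E_1\in M(a_1)$ and $G\in M(c)$ with $\Hom(E_1,G)=0$. Take $E_1'\not\cong E_1$ in $M(a_1)$. As $\chi(c,a_1)<0$, there is a non-split extension $E_1'\to E_2\to G$. It is stable, and $\Hom(E_1,E_2)=0$.
\end{proof}

\subsection{Curves of minimal degree}

Let $a$ be primitive of phase $\phi$, with $q(a)>0$, and put $M=M(a)$. For $h\colon\PP^1\to M$, let $\cE_h$ be the induced family on $Y\times\PP^1$, with fibres $E_t$. Put
\[A_k=R\mathrm{pr}_{Y*}\big(\cE_h\otimes\cO_{\PP^1}(k)\big)\in\Ku(Y).\]
Beilinson's decomposition on $\PP^1$ gives canonical triangles
\begin{equation}\label{beil}
A_k\boxtimes\cO\to\cE_h\otimes\cO_{\PP^1}(k)\to A_{k-1}[1]\boxtimes\cO(-1).
\end{equation}
Thus $[A_k]=[A_0]+ka$, and $\delta(h)=[A_k]\wedge a$ does not depend on $k$.

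\begin{proposition}\label{prop:deg}
We have $\deg h^*T_M=(d-2)\delta(h)$. If $h$ is not constant, then every $A_k$ is a non-zero object of $\cP((\phi-1,\phi))$, and so $\delta(h)\geq1$.
\end{proposition}

\begin{proof}
Here and below, $R\cHom$ and $\cExt$ of families are taken relative to the parameter space. The class of $R\cHom(\cE_h,\cE_h)$ is $[\cO]-[h^*T_M]$. By \eqref{beil} its degree is $\chi(A_0,A_{-1})-\chi(A_{-1},A_0)$. This equals $-(d-2)\delta(h)$ by \eqref{ident}.

Let $h$ be non-constant, and let $B$ be stable of phase $\geq\phi$. The fibres of $K=R\cHom(B,\cE_h)$ have no cohomology in negative degrees, so $K$ is locally a complex of vector bundles in degrees $\geq0$. Thus $\mathcal H^0(K)$ is torsion-free. It vanishes, because $\Hom(B,E_t)=0$ for general $t$. Hence $\Hom(B,A_k)=H^0(K(k))=0$.

If $B$ is stable of phase $\leq\phi$, then duality on $\PP^1$ and the same argument give
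\[\Hom(A_k[1],B)=H^0\big(R\cHom(\cE_h,B)(-k-2)\big)=0.\]
So $A_k\in\cP((\phi-1,\phi))$. If $A_k$ were zero, then $h$ would be constant by \eqref{beil}.
\end{proof}

On a moduli space of primitive class, or a product of such spaces, a \emph{line} will mean a rational curve of anticanonical degree $d-2$. Projective bundles $\PP(W)$ parametrize one-dimensional subspaces.

\begin{definition}
A \emph{ruling} of a projective variety $N$ consists of a smooth connected projective variety $T$, a vector bundle $W$ on $T$ of rank $e\geq2$, and a morphism $\epsilon\colon\PP(W)\to N$ that is generically finite onto its image. We require that the projective lines in the fibres of $\PP(W)\to T$ map birationally onto pairwise distinct curves. These are the \emph{curves of the ruling}.
\end{definition}

\begin{proposition}\label{prop:lines}
Let $a$ be primitive with parents $(a_1,a_2)$, and assume $a\neq(1,1)$ if $d=3$. The lines on $M(a)$ are exactly the curves of a ruling with
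\[T=M(a_1)\times M(a_2),\qquad W_{(E_1,E_2)}=\Ext^1(E_2,E_1),\qquad e=-\chi(a_2,a_1),\]
where $\epsilon$ sends an extension to its middle term. If $d=3$, the lines on $M(1,1)$ are the curves of a ruling with $T=F$ and $e=2$.
\end{proposition}

\begin{proof}
We have $\Ext^i(E_2,E_1)=0$ for $i\neq1$, using \eqref{van} if $d=3$. So $W$ is a vector bundle of rank $e=d-2-\chi(a_1,a_2)$. By \eqref{euler} and \eqref{ident}, $\chi(a_1,a_2)\leq0$, with equality only for $a=(1,1)$. Hence $e\geq2$. Non-split extensions are stable, so $\epsilon$ is a morphism.

Let $h$ be the restriction of $\epsilon$ to a projective line in $\PP\Ext^1(E_2,E_1)$. A twist $\cE_h\otimes\cO_{\PP^1}(k)$ is an extension of $E_2\boxtimes\cO(-1)$ by $E_1\boxtimes\cO$. This extension is the triangle \eqref{beil}, by uniqueness of the latter. So $\delta(h)=a_1\wedge a=1$, and $h$ is birational onto a line by Proposition \ref{prop:deg}.

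Conversely, let $h$ be the normalization of a line, so that $\delta(h)=1$. Every $A_k$ is stable by Lemma \ref{lem:min}(1). The classes $[A_k]$ run through all solutions of $x\wedge a=1$. So $[A_k]=a_1$ for exactly one $k$, and then $A_{k-1}[1]$ has class $a_2$. For this $k$, the triangle \eqref{beil} is given by an element of $\Ext^1(A_{k-1}[1],A_k)\otimes H^0(\cO(1))$. It vanishes at no point of $\PP^1$, since the $E_t$ are indecomposable. It therefore defines a projective line in a fibre of $\PP(W)$. The two constructions are mutually inverse.

Now take a point $E_1\to E\to E_2$ of $\PP(W)$ with $\Hom(E_1,E_2)=0$, as in Lemma \ref{lem:hom}. Suppose a nearby point $E_1'\to E\to E_2'$ has the same middle term. Then $\Hom(E_1',E_2)=0$, so $E_1'\to E$ factors through an isomorphism $E_1'\to E_1$, and the points coincide. Hence $\epsilon$ is generically finite.

Finally, let $d=3$ and $M=M(1,1)$. All rational curves lie in the exceptional divisor $Y$, and $-K_M|_Y=\cO_Y(1)$ by adjunction. The universal line over $F$ is the required ruling.
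\end{proof}

\begin{lemma}\label{lem:rec}
Suppose an isomorphism $f\colon N\to N'$ carries the set of curves of a ruling $(T,W,\epsilon)$ onto that of a ruling $(T',W',\epsilon')$. Then $e=e'$, and $f$ lifts canonically to an isomorphism $\PP(W)\to\PP(W')$ covering an isomorphism $T\to T'$.
\end{lemma}

\begin{proof}
Let $G=\mathrm{Gr}(2,W)$ and $U=\mathrm{Fl}(1,2;W)$. The map from $G$ to the Chow variety of $N$ is injective, so $G$ is the normalization of its image. Likewise $U$ is the normalization of the incidence variety over that image. So $f$ induces compatible isomorphisms $G\cong G'$ and $U\cong U'$.

Over a general point of $\epsilon(\PP(W))$, the connected components of the fibre of $U\to N$ are fibres $\PP^{e-2}$ of $U\to\PP(W)$. Hence $e=e'$, and some such fibre $\Pi$ is carried to a fibre of $U'\to\PP(W')$.

If $e=2$, then $U=\PP(W)$ and $G=T$. If $e\geq3$, take a curve $\gamma\subset\Pi$. The curves contracted by $U\to\PP(W)$ are those numerically proportional to $\gamma$. The curves contracted by $G\to T$ are those numerically proportional to the image of $\gamma$. So both isomorphisms descend, by the rigidity lemma.
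\end{proof}

We will apply this to products $\prod M(b_i)$ with each $b_i$ primitive. By Proposition \ref{prop:deg}, a line in such a product moves in one factor only. The lines moving in a given factor with $q(b_i)>1$ form an irreducible component of the set of all lines. They are the curves of a ruling, obtained from Proposition \ref{prop:lines} by multiplying $T$ by the other factors.

\section{Isomorphisms between Bridgeland moduli spaces of $(-r)$-classes}\label{s4}

Let $Y,Y'$ have the same degree $d$. We write $M'(a')$ for moduli spaces on $Y'$.

\subsection{Reduction to primitive classes}

\begin{lemma}\label{lem:sing}
Let $b$ be primitive with $q(b)>0$, and let $k\geq2$ with $(k,q(b))\neq(2,1)$. The singular locus of $M(kb)$ is the strictly semistable locus.
\end{lemma}

\begin{proof}
Let $E=\bigoplus E_i^{\oplus n_i}$, where the $E_i$ are distinct stable objects of classes $k_ib$. By the slice theorem \cite{AHR}, $M(kb)$ is \'etale locally at $E$ the quotient $\Ext^1(E,E)/\!/\prod\mathrm{GL}_{n_i}$. Here $\dim\Ext^1(E_i,E_j)=\delta_{ij}+k_ik_jq(b)$.

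Put $g=q(b)+1$. The same quotient is the local model of $\mathrm{Mat}_k^g/\!/\mathrm{GL}_k$ at a semisimple representation with simple summands of dimensions $k_i$ and multiplicities $n_i$. By Le Bruyn and Procesi \cite{LP}, for $g,k\geq2$ and $(g,k)\neq(2,2)$ this variety is smooth exactly at the simple representations.
\end{proof}

\begin{proposition}\label{prop:red}
Suppose $M(kb)\cong M'(k'b')$, where $k,k'\geq1$ and $b,b'$ are primitive with $q>0$. Then $k=k'$ and $q(b)=q(b')$. If $q(b)>1$ or $d=3$, then $M(b)^s\cong M'(b')^s$ for some $s\geq1$.
\end{proposition}

\begin{proof}
The dimension determines $k^2q(b)$. Suppose first that the spaces are smooth and $k\neq k'$. By Lemma \ref{lem:sing}, one class is primitive with $q=4$, and the other is twice a $(-1)$-class. By Lemma \ref{lem:orbit}, $d=4$ and we may take the classes to be $(1,1)$ and $(2,0)$. The first space contains rational curves of anticanonical degree $2$. The second is a $\PP^3$-bundle over an abelian surface \cite{NR}, and contains none. This is a contradiction.

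Suppose the spaces are singular. The singular locus of $M(kb)$ is the union of the images of the finite direct sum maps $M(jb)\times M((k-j)b)\to M(kb)$, for $1\leq j\leq k/2$. It has a unique component of maximal dimension, given by $j=1$, of codimension $2(k-1)q(b)-1$. So the space determines $(k-1)/k^2$, which is strictly decreasing for $k\geq2$. This proves the first claim.

For the second, let $k\geq2$. Write $\Sigma(N)$ for the normalization of the largest component of the singular locus of $N$. Uniqueness of stable factors gives $\Sigma(M(kb))=M(b)\times M((k-1)b)$ for $k\geq3$. If $q(b)>1$, then also
\[\Sigma(M(2b))=\mathrm{Sym}^2M(b),\qquad\Sigma(\mathrm{Sym}^2M(b))=M(b).\]
The operation $\Sigma$ commutes with taking products with smooth varieties. Iterate it until the result is smooth. If $q(b)>1$, we obtain $M(b)^{k-1}$.

If $q(b)=1$ and $d=3$, we obtain $F^{k-2}\times M(2,0)$. By Theorem \ref{cubic}(3), its rational curves sweep out a $\PP^2$-bundle over $F^{k-1}$ and lie in the fibres of that bundle. So it determines $F^{k-1}$.
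\end{proof}

\subsection{Recovering the class}

\begin{theorem}\label{thm:class}
If $q(a),q(a')>0$ and $M(a)\cong M'(a')$, then an isometry of $q$ sends $a$ to $a'$.
\end{theorem}

\begin{proof}
Write $a=kb$ and $a'=kb'$ as in Proposition \ref{prop:red}. We may take $b,b'\in\NN^2$. If $q(b)=1$, or if $d=q(b)=3$, Lemma \ref{lem:orbit} shows that there is only one orbit.

Otherwise $M(b)^s\cong M'(b')^s$. Let $(b_1,b_2)$ and $(b_1',b_2')$ be the parents. By Proposition \ref{prop:lines} and Lemma \ref{lem:rec}, the number $e=-\chi(b_2,b_1)$ equals $-\chi(b_2',b_1')$. By \eqref{ident},
\[q(b_1)+q(b_2)=q(b)-2e+d-2,\qquad q(b_1)q(b_2)=e(e-d+2)+1.\]
Hence the unordered pairs $\{q(b_1),q(b_2)\}$ and $\{q(b_1'),q(b_2')\}$ agree. Also $q(b_1+b_2)=q(b_1'+b_2')$. So one of the two bijections between the bases $\{b_1,b_2\}$ and $\{b_1',b_2'\}$ is an isometry, and it sends $b$ to $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
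Identify $\mathcal A_X$ with $\Ku(Y)$ by $\Phi$. Then (1)$\Rightarrow$(2) is Theorem \ref{thm:class}, (2)$\Rightarrow$(3) is Lemma \ref{lem:orbit}, and (3)$\Rightarrow$(1) was noted in Section \ref{s2}.
\end{proof}

For example, let $d=3$. The classes $(9,1)$ and $(6,5)$ both give smooth projective varieties of dimension $92$. They have $e=9$ and $e=14$, so they are not isomorphic.

\begin{proof}[Proof of Corollary \ref{count}]
We count the $O(q)$-orbits in $\{q=r\}$. For $d=4$ we have $q=(n+m)^2$. The orbits with $n+m=\pm s$ correspond to residues of $m$ modulo $s$, up to sign.

For $d=3,5$, the lattice is the ring of integers $\mathbb Z[\rho]$ of $\QQ(\sqrt{d(d-4)})$, and $q$ is the norm. Every non-zero ideal has a generator of positive norm, unique up to $\pm\rho^k$. So the orbits correspond to ideals of norm $r$ up to conjugation. There are $\sum_{k\mid r}\big(\frac{d(d-4)}k\big)$ ideals of norm $r$. At most one is self-conjugate, since the square of such an ideal is $(r)$.
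\end{proof}

\subsection{Recovering the cubic}

\begin{theorem}\label{thm:torelli}
If $d=3$, $a,a'\neq0$ and $M(a)\cong M'(a')$, then $Y\cong Y'$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:red} there is an isomorphism $\prod M(b_i)\cong\prod M'(b_j')$ of non-empty products with all classes primitive. Choose one of minimal dimension. If the products contained lines, we could apply Lemma \ref{lem:rec} to a component of the set of lines. This would give an isomorphism of the same kind and of smaller dimension. So all factors are Fano surfaces, and $F^s\cong F'^s$.

By Theorem \ref{cubic}(1), the union of the tangent spaces of $F^s$ inside $H^0(F^s,\Omega)^\vee=V^s$ is $\widehat Y^s$, where $\widehat Y$ is the affine cone over $Y$. So there is a linear isomorphism carrying $\widehat Y^s$ to $\widehat Y'^s$. The points of multiplicity $3^{s-1}$ on $\widehat Y^s$ form $s$ disjoint copies of $\widehat Y\setminus\{0\}$. Hence $Y\cong Y'$.
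\end{proof}

Together with Theorem \ref{thm:class} and Lemma \ref{lem:orbit}, this proves Theorem \ref{main2}(1).

\section{Vector fields on Bridgeland moduli spaces on $X_{14}$ and $Y_3$}\label{s5}

From now on $d=3$. For a family $\cE$ of unobstructed objects, put $\cT=\cExt^1(\cE,\cE)$. On a moduli space of primitive class this is the tangent bundle. Our induction passes through the classes $nu_0$, so we work on stacks.

\subsection{Three lemmas}

\begin{lemma}\label{lem:hartogs}
The sheaf $\cT$ commutes with base change. Suppose that the base is smooth and that simple objects are dense in it. Then:
\begin{enumerate}
\item $\cHom(\cE,\cE)=\cO$.
\item $\cT$ is torsion-free if the non-simple objects have codimension $\geq2$.
\item Sections of $\cT$ extend uniquely across any closed subset of codimension $\geq2$ whose non-simple points have codimension $\geq3$ in the base.
\end{enumerate}
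\end{lemma}

\begin{proof}
Locally $R\cHom(\cE,\cE)$ is a complex $V_0\to V_1$ of vector bundles with cokernel $\cT$. The identity gives a subbundle $\cO\subset V_0$. The map $V_0/\cO\to V_1$ is injective on the fibre at each simple object, so it is injective as a map of sheaves. This gives (1). At a point of codimension $c$, it also shows that $\cT$ has depth $c$ if the object is simple, and depth $\geq c-1$ in any case. This gives (2) and (3).
\end{proof}

By \eqref{extdim}, the strictly semistable locus of $\fM(nu_0)$ has codimension $\geq n-1$. For $n=2$ it is irreducible. Its general point is then a non-split extension of two distinct stable objects, which is simple. So $\cT$ is torsion-free on every $\fM(nu_0)$.

Let $x,y$ be classes with $0<\phi(y)-\phi(x)<1$ and $\chi(y,x)\leq-2$. Let
\[\fS=\{(A,B)\in\fM(x)\times\fM(y):\Ext^2(B,A)=0\},\]
with universal objects $\mathcal A,\mathcal B$. Then $W=\cExt^1(\mathcal B,\mathcal A)$ is a vector bundle of rank $-\chi(y,x)$ on $\fS$. On $p\colon P=\PP(W)\to\fS$ there is a universal extension $\mathcal A\otimes\cO_P(1)\to\cE\to\mathcal B$. Its members are unobstructed by \eqref{van}.

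\begin{lemma}\label{lem:descent}
Assume that the complement of $\fS$ has codimension $\geq3$, that the general member of $\cE$ is simple, and that $H^0(\fM(x),\cT)=H^0(\fM(y),\cT)=0$. Then $H^0(P,\cT)$ is the space of traceless endomorphisms of $W$. Every endomorphism of $W$ has constant eigenvalues.
\end{lemma}

\begin{proof}
The complex $R\cHom(\cE,\cE)$ has a filtration with successive quotients
\[W(1)[-1],\qquad R\cHom(\mathcal A,\mathcal A)\oplus R\cHom(\mathcal B,\mathcal B),\qquad R\cHom(\mathcal A,\mathcal B)(-1).\]
The last is killed by $Rp_*$. By Lemma \ref{lem:hartogs}(1) and $Rp_*\cO=\cO$, the first cohomology sheaf of $Rp_*R\cHom(\cE,\cE)$ is $p_*\cT$. We obtain an exact sequence
\[0\to\mathcal End(W)/\cO\to p_*\cT\to\cExt^1(\mathcal A,\mathcal A)\oplus\cExt^1(\mathcal B,\mathcal B).\]
Sections of the last sheaf extend to $\fM(x)\times\fM(y)$ by Lemma \ref{lem:hartogs}(3), so they vanish. Regular functions on $\fS$ also extend, so they are constant. This applies to the coefficients of a characteristic polynomial.
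\end{proof}

\begin{lemma}\label{lem:weight}
Let $\mathfrak Z$ be a smooth connected stack of finite type. Let $K$ be a torsion-free sheaf of rank $r$ on a non-empty open substack of $\fM(nu_k)\times\mathfrak Z$. If the scalar automorphisms of the first factor act on $K$ with weight $\pm1$, then $n$ divides $r$.
\end{lemma}

\begin{proof}
The determinant of $K$ extends to a line bundle on the whole smooth stack, of weight $\pm r$. At an object $A^{\oplus n}$ with $A\in M(u_k)$, its fibre is a character of $\mathrm{GL}_n$. The weight of such a character on scalars is divisible by $n$.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:vf}
If $a$ is primitive or a positive multiple of a $(-1)$-class, then $H^0(\fM(a),\cT)=0$.
\end{theorem}

\begin{proof}
We use induction on $q(a)$, with $a=(n,m)$ and $n\geq m\geq0$. The varieties $M(1,0)$ and $M(1,1)$ are of general type by Theorem \ref{cubic}, so they have no vector fields. A vector field on $M(2,0)$ descends to one on $J$ tangent to $\pm F$, so it is zero. A section of $\cT$ on $\fM(2,0)$ acts as a derivation on functions, and so gives a vector field on $M(2,0)$. It therefore vanishes on the stable locus, and hence everywhere.

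In the remaining cases, let $\xi\in H^0(\fM(a),\cT)$. We choose $x+y=a$ such that $\xi$ pulls back to $P$, the members of $\cE$ fill a dense subset of $\fM(a)$, and Lemma \ref{lem:descent} applies. It then suffices to show that the resulting traceless endomorphism $\nu$ of $W$ is zero.

\smallskip
\emph{Case 1: $n>m\geq1$ are coprime.} Take $x=nu_0$ and $y=mu_1$, so that $W$ has rank $nm$.

A pair $(A,B)$ lies outside $\fS$ exactly when there is a non-zero map $A\to SB[-2]$ in $\cP(0)$. Consider the maps whose image has class $ju_0$. Counting kernel, image, cokernel and the two extensions, they form a stack of dimension $n^2+m^2-j(n+m-j)$. Since maps can be rescaled, the complement of $\fS$ has codimension at least $\min_{1\le j\le m}j(n+m-j)+1=n+m\geq3$.

Let $\fX$ be the stack of unobstructed objects of class $a$ in $\cP([0,\frac13])$. Bounds on phases are open conditions \cite{BLMNPS}, so $\fX$ is smooth of pure dimension $q(a)$. It contains $\fM(a)$ and all members of $\cE$.

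Let $E\in\fX$ be unstable, with first Harder--Narasimhan factor $E'$ of class $(n-i,j)$, and put $E''=E/E'$. Then $1\leq i\leq n$ and $1\leq j\leq m$. The phases of $E''$ lie in $[0,\phi(E'))$. So by \eqref{van}, $E''$ is unobstructed and $\Ext^{\geq2}(E'',E')=0$. By \eqref{extdim}, such $E$ form a locus of codimension at least
\[-\chi(E',E'')=i(n-i)+j(m-j)+ij\geq(n-i)+(m-j)+(i+j-1)=n+m-1.\]
If $n+m\geq4$, then $\xi$ extends to $\fX$ by Lemma \ref{lem:hartogs}(3).

If $a=(2,1)$, first remove from $\fX$ the closed locus where $[E']=u_1$. It contains no member of $\cE$, since such a subobject would split the extension. The remaining unstable locus, where $[E']=(1,1)$ and $[E'']=u_0$, is irreducible of codimension $\geq2$. Its general point is non-split because $\chi(E'',E')=-1$, and has $\Hom(E'',E')=0$ by Lemma \ref{lem:hom}. So that point is simple, and $\xi$ extends in this case too.

Thus $\xi$ pulls back to $P$. By Lemma \ref{lem:orth} and \eqref{exttan}, the members of $\cE$ fill an open subset of $\fX$. So the general one is stable, and they are dense in $\fM(a)$.

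Suppose $\nu\neq0$, and let $\lambda$ be an eigenvalue. Then $\ker(\nu-\lambda)$ has rank strictly between $0$ and $nm$. By Lemma \ref{lem:weight} this rank is divisible by both $n$ and $m$, a contradiction.

\smallskip
\emph{Case 2: $m=0$ and $n\geq3$.} Take $x=(n,-1)=u_{-1}+(n-1)u_0$, of phase in $(-\frac13,0)$, and $y=u_1$. The class $x$ is primitive, $q(x)=n^2-n+1<q(a)$, and $W$ has rank $n-1$. All members of $\cE$ are semistable, by Lemma \ref{lem:min}(2) with $c=u_0$. So $\xi$ pulls back to $P$.

If $(A,B)\notin\fS$, there is a non-zero map $A\to SB[-2]$. As $(x,u_0)$ is a Farey pair, $A$ is then a non-split extension of $SB[-2]$ by a stable object of class $(n-1,-1)$. By \eqref{van} the extension group has dimension $n-1$. For fixed $B$, these $A$ therefore form a locus of dimension at most $n^2-2n+2=\dim M(x)-n$. So the complement of $\fS$ has codimension $\geq3$.

Take a general pair $B\in M(u_1)$, $C\in M(u_{-1})$, with $\phi(C)=-\frac13$. By Lemma \ref{lem:orth} and stability,
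\[\RHom(B,C)=\RHom(C,SB)^\vee=0,\qquad\Ext^1(C,B)=\Hom(B,SC[-1])^\vee=0.\]
Let $G$ be any stable object of class $(n-1)u_0$. The groups $\Ext^2(G,C)$ and $\Ext^2(B,G)$ vanish, as they are dual to spaces of maps between non-isomorphic stable objects of equal phase. Each $\eta\in\PP\Ext^1(G,C)=\PP^{n-2}$ gives an extension $C\to A_\eta\to G$, which is stable of class $x$ by Lemma \ref{lem:min}(3). We have $\RHom(B,A_\eta)=\RHom(B,G)$, so $(A_\eta,B)\in\fS$.

For general $G$, Lemma \ref{lem:orth} gives $\Ext^1(C,G)=0$ and $\Ext^1(G,B)=0$, whence $\Ext^1(A_\eta,B)=0$. Applying \eqref{exttan} twice, the pairs $(A_\eta,B)$ are dense in $\fS$, and the members of $\cE$ are dense in $\fM(a)$. In particular Lemma \ref{lem:descent} applies.

Now fix $B$ and $C$. The value of $\nu$ at $(A_\eta,B)$ is an endomorphism of $\Ext^1(B,G)$. It is a regular function of $\eta\in\PP^{n-2}$, so it does not depend on $\eta$. We obtain a traceless endomorphism, with constant eigenvalues, of the rank $n-1$ bundle $G\mapsto\Ext^1(B,G)$ on the stable locus of $\fM((n-1)u_0)$. By Lemma \ref{lem:weight}, any eigensheaf has full rank. So this endomorphism vanishes, and $\nu=0$ by density.
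\end{proof}

\section{Automorphisms of Bridgeland moduli spaces on $X_{14}$ and $Y_3$}\label{s6}

For primitive $a$, we identify $H^1(M(a),\QQ)$ with $H=H^1(J,\QQ)$ by means of $\pi$.

\begin{lemma}\label{lem:H2}
Let $a$ be primitive with $q(a)\geq7$, and put $M=M(a)$. Then
\[H^2(M,\QQ)=\QQ K_M+\pi^*H^2(J,\QQ).\]
\end{lemma}

\begin{proof}
This is Beauville's diagonal argument \cite{Bea}, also used in \cite{LLPZ}. Let $s=\dim M$ and let $\cE$ be the universal family. On $M\times M$, the complex $R\cHom(p_1^*\cE,p_2^*\cE)$ has the form $V_0\to V_1$, with $\operatorname{rk}V_1-\operatorname{rk}V_0=s-1$. The map fails to be injective exactly on the diagonal. By the Porteous formula, $c_s(V_1-V_0)$ is a non-zero multiple of the diagonal class.

Since the virtual rank is $s-1$, this Chern class is unchanged by twisting with $\QQ$-line bundles. By Grothendieck--Riemann--Roch, the ring $H^*(M,\QQ)$ is therefore generated by the K\"unneth components of $\mathrm{ch}(\cE)e^\lambda$, for any $\lambda\in H^2(M,\QQ)$.

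The components of degree two form an element of $\cN\otimes H^2(M,\QQ)$, to which the twist adds $a\otimes\lambda$. As $\cN$ has rank two, we can choose $\lambda$ so that they span a space of dimension at most one. Hence $H\cdot H=\pi^*H^2(J,\QQ)$ has codimension at most one in $H^2(M,\QQ)$. It does not contain $K_M$, which has non-zero degree on a line.
\end{proof}

\begin{lemma}\label{lem:split}
Let $M_i=M(a_i)$, where $a_1,a_2$ are primitive and $q(a_1)<q(a_2)$. Then
\[\Aut(M_1\times M_2)=\Aut(M_1)\times\Aut(M_2).\]
\end{lemma}

\begin{proof}
We first show that $M_2$ is not a product $N\times N'$ of varieties of positive dimension. It contains rational curves, and all of them are numerically proportional, by Theorem \ref{cubic}(2) or Lemma \ref{lem:H2}. So they would all be contracted by one projection, say $p'\colon M_2\to N'$, while their union would dominate $N'$. If $q(a_2)=3$, that union is the rationally connected variety $Y$, which is impossible.

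If $q(a_2)\geq7$, Lemma \ref{lem:H2} shows that an ample class of $N'$ pulls back into $\pi^*H^2(J,\QQ)$. So $p'$ factors through a surjection $J\to N'$. The vector fields of $J$ then give non-zero sections of $p'^*T_{N'}\subset T_{M_2}$, contradicting Theorem \ref{thm:vf}.

Now let $g$ be an automorphism of $M_1\times M_2$. For $i\neq j$,
\[\Hom(p_i^*T_{M_i},p_j^*T_{M_j})=H^0(\Omega_{M_i})\otimes H^0(T_{M_j})=0.\]
So the pull-backs by $g$ of the two projectors of the tangent bundle preserve $p_2^*T_{M_2}$.

Fix $t\in M_1$ and write $g(t,\cdot)=(\varphi,\psi)$. By the last statement, the ranks of $d\varphi$ and $d\psi$ add up to $\dim M_2$. So the embedding $M_2\to\varphi(M_2)\times\psi(M_2)$ is an isomorphism, and one of $\varphi,\psi$ is constant. It is $\varphi$, because $\dim M_1<\dim M_2$. Thus $g(t,\cdot)=(g_1(t),\psi_t)$ with $\psi_t\in\Aut(M_2)$. This group is discrete by Theorem \ref{thm:vf}, so $\psi_t$ does not depend on $t$.
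\end{proof}

\begin{theorem}\label{thm:aut}
We have $\Aut(M(1,1))=\Aut(Y)\times\langle\tau\rangle$. If $a$ is primitive with $q(a)\neq3$, or if $q(a)=4$, then $\Aut(M(a))=\Aut(Y)$.
\end{theorem}

\begin{proof}
The groups on the right act faithfully on $H$, by Theorem \ref{cubic}(5) and because $\tau$ acts as $-1$. We must show that there are no other automorphisms.

By Theorem \ref{cubic}(1), an automorphism of $F$ is induced by its linear action on $V$. So $\Aut(F)=\Aut(Y)$. An automorphism of $M(1,1)$ descends to $J$ and preserves $\Theta$ and its singular point, so Theorem \ref{cubic}(5) applies. An automorphism of $M(2,0)$ descends to $J$, and is determined by its restriction to the centre of the blow-up. So $\Aut(M(2,0))$ embeds in the finite group $\Aut(F)=\Aut(Y)$.

Now let $a\in\NN^2$ be primitive with $q(a)\geq7$, and argue by induction on $q(a)$. Using $\tau$, assume that the parents satisfy $a_2=a_1+c$ with $c\in\NN^2$. Put $M=M(a)$ and $M_i=M(a_i)$, and let $(T,W,\epsilon)$ be the ruling of Proposition \ref{prop:lines}. Let $f\in\Aut(M)$.

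\smallskip
\emph{Step 1: normalizing $f$.} By Lemmas \ref{lem:rec} and \ref{lem:split}, $f$ lifts to an automorphism $\tilde f$ of $\PP(W)$ covering an automorphism $g_1\times g_2$ of $T=M_1\times M_2$. By additivity of $\pi$, the map $\epsilon^*$ on $H^1$ is the diagonal $H\to H\oplus H$. So $f$, $g_1$ and $g_2$ have the same action on $H$.

One of the parents has $q\neq3$, so by induction this is the action of an element of $\Aut(Y)$. After composing with its inverse, we may assume that $f$ acts trivially on $H$. Then $g_1$ and $g_2$ are trivial by induction. By Lemma \ref{lem:H2}, $f$ fixes an ample class. As $H^0(T_M)=0$, both $f$ and $\tilde f$ have finite order. We will show that $f=\mathrm{id}$.

\smallskip
\emph{Step 2: some fixed points.} Choose general $E_1'\in M_1$ and $G\in M(c)$. Then $\Hom(E_1',G)=0$ by Lemma \ref{lem:hom}, and $\Ext^2(G,E_1')=\Hom(E_1',SG[-2])^\vee=0$. Fix a non-split extension $E_1'\to E_2\to G$. It is a point of $M_2$, and $\Hom(E_1',E_2)=\mathbb C$.

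For general $E_1\in M_1$ we have $\Hom(E_1,G)=\Hom(E_1',E_1)=0$, and an exact sequence
\begin{equation}\label{W0}
0\to\Ext^1(G,E_1)\to\Ext^1(E_2,E_1)\to\Ext^1(E_1',E_1)\to0.
\end{equation}
The first term is non-zero. A point $z\in\PP\Ext^1(E_2,E_1)$ comes from some $\eta\in\Ext^1(G,E_1)$ if and only if $\Hom(E_1',\epsilon(z))\neq0$. In that case this Hom space is one-dimensional, and $E=\epsilon(z)$ is an extension
\begin{equation}\label{double}
E_1\oplus E_1'\to E\to G.
\end{equation}
The cone of $E_1'\to E$ is the extension $E_\eta\in M_2$ of $G$ by $E_1$ defined by $\eta$. Since $\Hom(E_1,G)=0$, the object $E_\eta$ determines $\eta$ up to a scalar.

Hence $z$ is the only point of the fibre over $(E_1,E_2)$ whose image is also an extension of $E_\eta$ by $E_1'$. Since $\tilde f$ preserves the fibres over $(E_1,E_2)$ and $(E_1',E_\eta)$, it fixes $z$.

\smallskip
\emph{Step 3: $\tilde f$ is the identity.} Restrict $W$ to $U\times\{E_2\}$, where $U\subset M_1$ is a small ball around $E_1'$. There $\tilde f$ lifts to an automorphism of $W$ of finite order, so $W$ splits into eigenbundles. Let $\cE_1$ be the universal family on $U$. By Step 2, the subsheaf $W_0=\cExt^1(G,\cE_1)$ lies in one eigenbundle. The sum $W''$ of the others is then a locally free direct summand of
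\[W/W_0=\cExt^1(E_1',\cE_1),\]
where we use the sheaf version of \eqref{W0}.

Put $s=\dim M_1$. Near $E_1'$, the minimal complex representing $R\cHom(E_1',\cE_1)$ is a map $(t_1,\dots,t_s)\colon\cO\to\cO^s$. Its derivative is the Kodaira--Spencer isomorphism, so the $t_i$ are local coordinates. A non-zero free summand of the cokernel would give a relation $\sum r_it_i=0$ with some $r_i$ a unit, which is impossible.

So $W''=0$, and $\tilde f$ is trivial on one fibre of $\PP(W)\to T$. Conjugacy classes of elements of finite order in $\mathrm{PGL}_e$ are locally constant in families. Hence $\tilde f=\mathrm{id}$.

\smallskip
\emph{Step 4: $f$ is the identity.} Let $E$ be as in \eqref{double}. It is the image of two points of $\PP(W)$, given by the subobjects $E_1$ and $E_1'$. Since $f\epsilon=\epsilon$, formula \eqref{exttan} shows that $df_E$ fixes every element of $\Ext^1(E,E)$ that restricts to zero on $E_1$ or on $E_1'$.

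We have $\phi(G)-\phi(E)<\frac13$, so $\Ext^2(G,E)=0$. Hence the restriction map
\[\Ext^1(E,E)\to\Ext^1(E_1,E)\oplus\Ext^1(E_1',E)\]
is surjective, and the kernels of its two components span $\Ext^1(E,E)=T_EM$. So $df_E=\mathrm{id}$. As $f$ has finite order and $M$ is connected, $f=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
By Lemma \ref{lem:sing} and Theorem \ref{cubic}(3), $M$ is smooth exactly in the stated cases. It has no vector fields by Theorem \ref{thm:vf}; for $q(a)=4$ see the first paragraph of its proof. Given an isomorphism $M\to M'$, part (1) provides a standard functor sending $a'$ to $a$. The composite is an automorphism of $M$. It is induced by a standard functor, by Theorem \ref{thm:aut} and Lemma \ref{lem:orbit}.
\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall, D.~Rydh, A Luna \'etale slice theorem for algebraic stacks, \emph{Ann. of Math.} 191 (2020).

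\bibitem[BBF+]{BBF} A.~Bayer, S.~Beentjes, S.~Feyzbakhsh, G.~Hein, D.~Martinelli, F.~Rezaee, B.~Schmidt, The desingularization of the theta divisor of a cubic threefold as a moduli space, arXiv:2011.12240.

\bibitem[Bea]{Bea} A.~Beauville, Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels, in \emph{Geometry and Analysis (Bombay, 1992)}, Tata Institute, 1995.

\bibitem[BLMNPS]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, Stability conditions in families, \emph{Publ. Math. IH\'ES} 133 (2021).

\bibitem[BLMS]{BLMS} A.~Bayer, M.~Lahoz, E.~Macr\`i, P.~Stellari, Stability conditions on Kuznetsov components, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

\bibitem[BM]{BM} A.~Bayer, E.~Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem[Bri]{Bri} T.~Bridgeland, Stability conditions on triangulated categories, \emph{Ann. of Math.} 166 (2007).

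\bibitem[CG]{CG} C.~H.~Clemens, P.~Griffiths, The intermediate Jacobian of the cubic threefold, \emph{Ann. of Math.} 95 (1972).

\bibitem[DN]{DN} J.-M.~Dr\'ezet, M.~S.~Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, \emph{Invent. Math.} 97 (1989).

\bibitem[Dr\'e]{Dre} J.-M.~Dr\'ezet, Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\mathbb C)$, \emph{J. Reine Angew. Math.} 380 (1987).

\bibitem[Dru]{Dru} S.~Druel, Espace des modules des faisceaux de rang 2 semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$, \emph{Int. Math. Res. Not.} (2000), no.~19.

\bibitem[FP]{FP} S.~Feyzbakhsh, L.~Pertusi, Serre-invariant stability conditions and Ulrich bundles on cubic threefolds, \emph{\'Epijournal G\'eom. Alg\'ebrique} 7 (2023).

\bibitem[HN]{HN} G.~Harder, M.~S.~Narasimhan, On the cohomology groups of moduli spaces of vector bundles on curves, \emph{Math. Ann.} 212 (1975).

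\bibitem[JLLZ]{JLLZ} A.~Jacovskis, X.~Lin, Z.~Liu, S.~Zhang, Categorical Torelli theorems for Gushel--Mukai threefolds, arXiv:2108.02946.

\bibitem[KP]{KP} A.~Kouvidakis, T.~Pantev, The automorphism group of the moduli space of semi stable vector bundles, \emph{Math. Ann.} 302 (1995).

\bibitem[KPS]{KPS} A.~Kuznetsov, Y.~Prokhorov, C.~Shramov, Hilbert schemes of lines and conics and automorphism groups of Fano threefolds, \emph{Jpn. J. Math.} 13 (2018).

\bibitem[Kuz]{Kuz} A.~Kuznetsov, Derived categories of Fano threefolds, \emph{Proc. Steklov Inst. Math.} 264 (2009).

\bibitem[LLPZ]{LLPZ} C.~Li, Y.~Lin, L.~Pertusi, X.~Zhao, Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds, arXiv:2406.09124.

\bibitem[LP]{LP} L.~Le Bruyn, C.~Procesi, \'Etale local structure of matrix invariants and concomitants, in \emph{Algebraic Groups Utrecht 1986}, Lecture Notes in Math. 1271, Springer, 1987.

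\bibitem[LZ]{LZ} Z.~Liu, S.~Zhang, A note on Bridgeland moduli spaces and moduli spaces of sheaves on $X_{14}$ and $Y_3$, arXiv preprint, June 2021.

\bibitem[MS]{MS} N.~Mok, X.~Sun, Remarks on lines and minimal rational curves, \emph{Sci. China Ser. A} 52 (2009).

\bibitem[MT]{MT} Y.~Mustopa, M.~Teixidor i Bigas, Rational curves on moduli spaces of vector bundles, arXiv:2007.10511.

\bibitem[NR]{NR} M.~S.~Narasimhan, S.~Ramanan, Moduli of vector bundles on a compact Riemann surface, \emph{Ann. of Math.} 89 (1969).

\bibitem[PY]{PY} L.~Pertusi, S.~Yang, Some remarks on Fano three-folds of index two and stability conditions, \emph{Int. Math. Res. Not.} (2022).

\bibitem[Qin]{Qin} X.~Qin, Bridgeland stability of minimal instanton bundles on Fano threefolds, arXiv:2105.14617.

\bibitem[Zhe]{Zhe} Z.~Zheng, Orbifold aspects of certain occult period maps, \emph{Nagoya Math. J.} 243 (2021).

\end{thebibliography}

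\end{document}
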